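\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\hG{\hat{G}}
\def\tS{\tilde{\mathcal{S}}}
\def\tG{\tilde{G}(2,5)}
\def\si{\sigma}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Lines in the Dwork pencil via binary forms]{Lines in the Dwork Pencil and the Mirror Quintic via Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Musta\c{t}\u{a}'s description of the relative Hilbert scheme of lines in the Dwork pencil of quintic threefolds, and of its mirror quotient. One identity for binary forms yields the local structure everywhere. The global structure is then read off from the fibers at $0$ and $\infty$ and from one symmetric line.
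\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{0.1. The relative Hilbert scheme of lines in the Dwork pencil}

For $t\in\CC$, let $X_t\subset\PP^4$ be the zero locus of
\[F_t=z_0^5+z_1^5+z_2^5+z_3^5+z_4^5-5tz_0z_1z_2z_3z_4,\]
and let $\cH\subset G(2,5)\times\CC$ be the relative Hilbert scheme of lines of this pencil. Let $\tG$ be the blow-up of $G(2,5)$ along the five loci of lines lying in a coordinate hyperplane. Our purpose is to give a short, self-contained proof of the main result of A.~Musta\c{t}\u{a} \cite[\S0.1]{m}, which we state in two parts.

\begin{theoremA}\leavevmode
\begin{enumerate}
\item The scheme $\cH$ is reduced, and $\cH=\cS\cup Z_1\cup\dots\cup Z_{375}$. Here $\cS$ is a smooth irreducible surface, proper over $\CC$, and each $Z_i$ maps isomorphically to $\CC$.
\item In the Stein factorization $\cS\to C_2\to\CC$, the second map extends to a double cover of $\PP^1$ branched exactly at $t=0$ and at the fifth roots of $2^7/3$.
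\item The general fiber $\cS_t$ is the disjoint union of two isomorphic smooth connected curves of genus $626$ and degree $250$. Every $\cS_t$ has Hilbert polynomial $500n-1250$.
\item The closure $\tS$ in $\tG\times\PP^1$ of the strict transform of $\cS$ is a smooth projective surface. It has a morphism of degree $30$ onto the Fermat quintic surface.
\item The fiber $\tS_\infty$ is the stable limit of the family. It has two isomorphic connected components. Each consists of five isomorphic smooth curves of genus $76$, any two of which meet transversely at $25$ points.
\end{enumerate}
\end{theoremA}

\subsection*{The mirror quotient}

The group $\hG=\mu_5^5/\mu_5$ acts diagonally on $\PP^4$ and permutes the $X_t$. Put $w=t^5$.

\begin{theoremB}\leavevmode
\begin{enumerate}
\item The surfaces $\cS/\hG$ and $\tS/\hG$ are smooth, irreducible and rational.
\item The Stein factorization over the $w$-line is $\cS/\hG\to C_2/\hG\to\CC$. The second map extends to a double cover of $\PP^1$ branched exactly at $w=0$ and $w=2^7/3$. The general fiber of the first is a smooth connected curve of genus $6$.
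\item The fiber of $\tS/\hG$ at $w=\infty$ is the stable limit of the family. It has two connected components. Each consists of five smooth rational curves, any two of which meet transversely at one point.
\end{enumerate}
\end{theoremB}

Two words in the arXiv text of \cite{m}, whose numbering we follow, need correction. The morphism of degree $30$ is called finite there. It is only generically finite, and \cite[Proposition 9.4]{m} itself lists curves that it contracts. The curves of genus $6$ are called hyperelliptic. They are not, as follows from \cite{cogs,dfl}; Remark \ref{hyp} gives a direct reason.

\subsection*{0.2. History of the problem}

Albano and Katz \cite{ak1} found all the lines of $X_0$, and Clemens and Kley \cite{ck} gave local equations for their Hilbert scheme. Van Geemen's $5000$ special lines showed that the general $X_t$ also contains a continuous family of lines (see \cite{ak2}).

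The proof in \cite{m} treats the lines of $X_0$, the van Geemen lines, the remaining lines and the limit at infinity by four different methods. Near $t=0$ it relies on \cite{ck} and on the theorem of Clemens \cite{c} that the Hilbert scheme is locally a gradient scheme. The two components of the general fiber, and the number $2^7/3$, are obtained by showing that a polynomial of degree $20$ is a square.

Candelas, de la Ossa, van Geemen and van Straten \cite{cogs} later solved the equations for the lines explicitly. They separate the two components by factoring an explicit polynomial, recover the van Geemen lines as limits, and identify the curves of genus $6$ with the Wiman pencil on the quintic del Pezzo surface. They also determine the singular members, which we do not do. Zagier \cite{z} recast their results in terms of $M_{0,5}$ and extended the construction to all odd degrees $n\geq5$. Dolgachev, Farb and Looijenga \cite{dfl} studied the Wiman pencil geometrically. The papers \cite{cogs,z} are the closest to ours, and we follow them in regarding a line as five binary linear forms, and so as five points of $\PP^1$.

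\subsection*{0.3. Method of proof}

The restriction of $F_t$ to a line is a binary quintic. We differentiate it along four of the five coordinate forms and obtain a multiple of the fifth (Lemma \ref{key}). This is classical apolarity. For five distinct points the resulting equation is formula (6.6) of \cite{m}, and the part played by the odd degree should be compared with \cite{z}.

Our observation is that, with no denominators, this identity gives the scheme structure at every point. Near a line of $X_0$ it reduces the equations of $\cH$ to $kx=ky=0$ in three coordinates $x,y,k$. Everywhere else, including the van Geemen lines and $t=\infty$, it presents the quotient by $\hG$ by a single equation.

The Stein factorization then needs no polynomial to be factored. Its degree is at most $2$ because $\cS_0$ is a connected double curve, and at least $2$ because $\tS_\infty$ is disconnected. The mirror double cover is rational, so it has just one branch point besides $0$, and one line with an odd symmetry locates it. We use no deformation theory, no del Pezzo surface and no computer algebra.

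Three smaller devices come from \cite{m}: computing the Hilbert polynomial at $t=0$, checking smoothness of the quotient by stabilizers, and the power sums of Section 7. The division of the ten curves at infinity by parity appears in \cite[\S8]{m} and \cite[\S2.2]{dfl}. No result of the papers above is assumed.

\subsection*{0.4. Notations}

Let $V=\CC\alpha\oplus\CC\beta$ be the space of binary linear forms. A point of $G(2,5)$ is a tuple $\ell=(\ell_0,\dots,\ell_4)$ spanning $V$, modulo $GL(V)$. The scheme $\cH$ is defined by the six coefficients of $F_t(\ell)\in S^5V$. We write $\cH'$ for its open subscheme where $t\ell_0\cdots\ell_4\neq0$.

A point of $\tG$ is such a tuple together with one-dimensional subspaces $L_i\subset V$ such that $\ell_i\in L_i$. Over a standard chart of $G(2,5)$, this is the product of three copies of the blow-up of $V$ at $0$. The symmetric group $S_5$ acts by permuting indices, and fixes $t$. Local coordinates at a point are not required to vanish there.

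\subsection*{0.5. Contents}

Section 1 proves the identity. Sections 2, 3 and 4 apply it near the lines of $X_0$, away from them, and at infinity. Section 5 assembles the surface, Section 6 studies its fibers, and Section 7 treats the morphism of degree $30$.

\section{An identity for binary quintics}

\begin{notation}
For $m\in V$, let $\partial_m$ be the derivation of $\CC[\alpha,\beta]$ with $\partial_m n=\det(m,n)$ for $n\in V$. Given $m_0,\dots,m_4\in V$, put $p_{ij}=\det(m_i,m_j)$ and
\[A=p_{12}p_{34},\qquad B=p_{13}p_{42},\qquad C=p_{14}p_{23}.\]
The Pl\"ucker relation is $A+B+C=0$. Define
\[D_0=\partial_{m_1}\partial_{m_2}\partial_{m_3}\partial_{m_4},\qquad d_0=p_{01}p_{02}p_{03}p_{04},\]
\[g_0=\tfrac12(A^2+B^2+C^2)=A^2+AB+B^2.\]
These are symmetric in the indices $1,2,3,4$. We define $d_i$ and $g_i$ by exchanging $0$ and $i$.
\end{notation}

\begin{lemma}\label{key}
For all $m_i\in V$ and all scalars $a_i$, $t$,
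\[D_0\Big(\sum_{i=0}^4a_im_i^5-5t\prod_{i=0}^4m_i\Big)=60\,(2a_0d_0-tg_0)\,m_0.\]
\end{lemma}

\begin{proof}
The operator $D_0$ kills $m_1^5,\dots,m_4^5$ and sends $m_0^5$ to $120\,d_0m_0$. Put $q=m_1m_2m_3m_4$. We must show that the endomorphism $\Phi(m)=D_0(mq)$ of $V$ is multiplication by $12g_0$.

For linear forms $n_1,\dots,n_k$, the number $\partial_{n_1}\cdots\partial_{n_k}(n_1\cdots n_k)$ is the permanent of the skew-symmetric matrix $(\det(n_i,n_j))$. For $k=5$ it vanishes, as one sees by transposing. Thus $\partial_m\Phi(m)=0$ for all $m$. Every vector is therefore an eigenvector, and $\Phi$ is a scalar. For $k=4$, the three double transpositions and the six $4$-cycles give
\[D_0q=A^2+B^2+C^2-2(AB+BC+CA)=4g_0.\]
By Euler's formula, the trace of $\Phi$ is
\[D_0\Big(\frac{\partial(\alpha q)}{\partial\alpha}+\frac{\partial(\beta q)}{\partial\beta}\Big)=6D_0q=24g_0.\qedhere\]
\end{proof}

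We will also use the Vandermonde determinant, in the following form: the fifth powers of at most six pairwise non-proportional linear forms are linearly independent.

\section{The relative Hilbert scheme near the lines of the Fermat quintic}

We begin with the list of lines in $X_0$, due to Albano and Katz.

\begin{lemma}\label{fermat}
Suppose that $\ell$ spans $V$ and $\sum\ell_i^5=0$. After a permutation of the indices and a change of basis,
\begin{equation}\label{normal}
\ell_1,\ell_2\in\CC^*\alpha,\qquad \ell_3,\ell_4\in\CC^*\beta,\qquad \ell_0\in\CC\alpha.
\end{equation}
For this tuple, $d_0=0$ and $g_0\neq0$.
\end{lemma}

\begin{proof}
Group the nonzero $\ell_i$ into classes of proportional forms. By Vandermonde, the fifth powers in each class add up to zero, so each class has at least two members. Since $\ell$ spans $V$, there are exactly two classes. This gives \eqref{normal}, and then $p_{01}=0$, $A=0$ and $B\neq0$.
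\end{proof}

The lines \eqref{normal} of $X_0$ join one of the five points $(0:0:0:1:-\mu)$, $\mu^5=1$, to a point of the curve $z_0^5+z_1^5+z_2^5=z_3=z_4=0$. Hence $\Gamma=(\cH_0)_{\rm red}$ is a union of $50$ smooth plane quintics in the Pl\"ucker embedding, five for each pair of indices.

The lines of $X_0$ with some $\ell_i=0$ will be called \emph{base lines}. There are $5\cdot3\cdot25=375$ of them. Each belongs to two components of $\Gamma$, and every other line of $X_0$ belongs to one. Two components meet whenever their pairs of indices are disjoint. Any two pairs are either disjoint or both disjoint from a third, so $\Gamma$ is connected.

A base line lies in every $X_t$, and so defines a section $Z_i$ of $\cH\to\CC$. A point of $\cH\setminus\cH'$ has $\sum\ell_i^5=0$. Therefore, as sets,
\[\cH\setminus\cH'=\Gamma\cup Z_1\cup\dots\cup Z_{375}.\]

Let $P$ be a point of this set, numbered as in \eqref{normal}. We work in the chart $\ell_1=\alpha$, $\ell_3=\beta$ of $G(2,5)\times\CC$. Its coordinates are $\ell_2$, $\ell_4$, $t$ and the coefficients of $\ell_0=x\alpha+y\beta$.

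\begin{proposition}\label{local}
Near $P$, the scheme $\cH$ is given by $kx=ky=0$ in a smooth threefold with local coordinates $x,y,k$. If the curve $x=y=0$ contains $P$, it is locally one of the $Z_i$. The surface $k=0$ contains $P$ exactly when $t(P)=0$, and on this surface
\begin{equation}\label{double}
t=(\text{unit})\cdot x^2y^2.
\end{equation}
\end{proposition}

\begin{proof}
Take $m_i=\ell_i$ in Section 1. Let $\epsilon:S^5V\to\CC^4$ record the coefficients of $\alpha^5$, $\alpha^4\beta$, $\alpha\beta^4$, $\beta^5$. At $P$, the operator $D_0$ is a nonzero multiple of $\partial^4/\partial\alpha^2\partial\beta^2$. Thus $(\epsilon,D_0):S^5V\to\CC^4\oplus V$ is invertible at $P$, and hence near $P$. By Lemma \ref{key}, local equations for $\cH$ are
\[\epsilon(F_t(\ell))=0,\qquad (2d_0-tg_0)\,\ell_0=0.\]

Since $t\ell_0=0$ at $P$, the derivative of $F_t(\ell)$ there with respect to $(\ell_2,\ell_4)$ is
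\[(n,n')\mapsto5\ell_2^4n+5\ell_4^4n'.\]
Its composition with $\epsilon$ is an isomorphism. So $\epsilon(F_t(\ell))=0$ defines a smooth threefold with local coordinates $x,y,t$. At $P$ we have $g_0\neq0$, while $d_0$ vanishes to order at least two because $p_{01}=p_{02}=0$. We may therefore replace the coordinate $t$ by
\[k=t-2d_0/g_0.\]
The remaining equations become $kx=ky=0$, and $k(P)=t(P)$. If $\ell_0=0$ at $P$, the smooth curve $x=y=0$ contains the section $Z_i$ through $P$, and so agrees with it locally.

Now let $t(P)=0$. On the surface $k=0$ we have
\[t=2p_{01}p_{02}p_{03}p_{04}/g_0,\qquad p_{01}=-y,\qquad p_{03}=x.\]
The divisor of $p_{01}$ is reduced. So is that of $p_{02}$, since \eqref{normal} is symmetric in the indices $1,2$ and the surface is the only two-dimensional component of $\cH$ at $P$. Both divisors lie in $t=0$. By Lemma \ref{fermat}, $\ell_1$ and $\ell_2$ remain proportional on the lines of $X_0$ near $P$. The two divisors thus have the same support, and are equal. In the same way $p_{03}$ and $p_{04}$ have the same divisor. This proves \eqref{double}.
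\end{proof}

Setting $t=0$ recovers the ideal $(x^3y^2,x^2y^3)$ found in \cite{ck}.

\section{Algebraic description of the lines away from the Fermat quintic}

We now describe $\cH'$ together with its limit at $t=\infty$.

\begin{notation}
In the open subset of $\tG$ where $\sum\ell_i^5\neq0$, let $\cT$ be the closed subscheme on which $\sum\ell_i^5$ belongs to the one-dimensional subspace $L_0L_1L_2L_3L_4$ of $S^5V$. Locally on $\cT$ we can choose generators $m_i$ of $L_i$, and write $\ell_i=r_im_i$ and $a_i=r_i^5$, so that
\begin{equation}\label{main}
\sum_{i=0}^4a_im_i^5=5\prod_{i=0}^4m_i.
\end{equation}
In this section and the next, $d_i$ and $g_i$ are formed from these generators.
\end{notation}

Equation \eqref{main} gives $5\prod\ell_i=(\prod r_i)\sum\ell_i^5$. So $\prod r_i$ does not depend on the choices, and we obtain a morphism $t:\cT\to\PP^1\setminus\{0\}$ with
\begin{equation}\label{param}
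t^{-1}=r_0r_1r_2r_3r_4,\qquad w^{-1}=a_0a_1a_2a_3a_4.
\end{equation}
It identifies the open subscheme $t\neq\infty$ of $\cT$ with $\cH'$. Applying Lemma \ref{key} to \eqref{main}, we find
\begin{equation}\label{adg}
2a_id_i=g_i\qquad(i=0,\dots,4).
\end{equation}

\begin{lemma}\label{four}
At each point of $\cT$, at least four of the $L_i$ are distinct. If $\ell_0=0$, then $L_1,\dots,L_4$ are distinct.
\end{lemma}

\begin{proof}
If $g_0=0$, then either $L_1,\dots,L_4$ are distinct or three of them coincide. Indeed, if say $L_1=L_2$, then $A=0$, and hence $B=p_{13}p_{42}=0$.

Suppose that two of the $L_i$ are equal, say $L_0=L_1$. Then $d_0=0$, so $g_0=0$ by \eqref{adg}. If three of $L_1,\dots,L_4$ coincided, there would be only two distinct $L_i$, say $\CC\alpha$ and $\CC\beta$. Then \eqref{main} would express a monomial $\alpha^j\beta^{5-j}$, $0<j<5$, as a combination of $\alpha^5$ and $\beta^5$. This proves the first claim. If $\ell_0=0$, then again $g_0=0$, and the second claim follows from the first.
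\end{proof}

Thus $\cT$ is covered by the $S_5$-translates of the open set $U$ where $L_1,\dots,L_4$ are distinct. On $U$ we use $GL(V)$ to arrange that
\[(m_1,m_2,m_3,m_4)=(\alpha,\ \beta,\ \alpha+\beta,\ \alpha+u\beta),\qquad u\neq0,1.\]
Here $u$ is the cross ratio of $L_1,\dots,L_4$. We have $A=u-1$ and $B=1$, so $g_0=u^2-u+1$. The generator $m_0$ is now determined by \eqref{main}, and only the scalars of $GL(V)$ remain.

Let $N$ be the scheme of solutions $(u,m_0,a_0,\dots,a_4)$ of \eqref{main} with $u\neq0,1$ and $m_0\neq0$. Let $R\to N$ be the cover defined by $r_i^5=a_i$, $i=0,\dots,4$. At any point of $R$ the forms $r_im_i$ span $V$, since $\prod m_i$ is not a fifth power. Hence $R\to U$ is a principal $\CC^*$-bundle. Since $R/\mu_5^5=N$, we get
\[U/\hG=N/\CC^*.\]
Here $\CC^*$ acts on $N$ with weight $1$ on $m_0,a_1,\dots,a_4$ and weight $-4$ on $a_0$. As $m_0\neq0$, the map $N\to U/\hG$ is also a principal $\CC^*$-bundle.

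\begin{proposition}\label{chart}
Forgetting $a_1,\dots,a_4$ identifies $N$ with the hypersurface
\begin{equation}\label{hyper}
2a_0d_0=u^2-u+1
\end{equation}
in the space of triples $(u,m_0,a_0)$ with $u\neq0,1$ and $m_0\neq0$. The quotient $\cT/\hG$ is a smooth irreducible rational surface.
\end{proposition}

\begin{proof}
The map $D_0:S^5V\to V$ is surjective, being a composition of nonzero directional derivatives. Its kernel therefore has the basis $m_1^5,\dots,m_4^5$. Equation \eqref{main} says that $5\prod m_i-a_0m_0^5$ lies in $\Ker D_0$ and has coordinates $a_1,\dots,a_4$ in this basis. By Lemma \ref{key}, the first condition is \eqref{hyper}.

The hypersurface is smooth. If $d_0\neq0$, differentiate with respect to $a_0$. If $d_0=0$ and $a_0\neq0$, differentiate with respect to $m_0$, in which $d_0$ is a product of four non-proportional linear forms. If $a_0=0$, differentiate with respect to $u$, and use that $u^2-u+1$ has simple roots.

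It is irreducible, because \eqref{hyper} is linear in $a_0$ with coprime coefficients. So the five charts of $\cT/\hG$ are smooth and irreducible. All of them contain the nonempty open set where the five $L_i$ are distinct. There \eqref{hyper} determines $a_0$, so $(u,L_0)$ identifies this set with an open subset of $\CC\times\PP(V)$.
\end{proof}

The van Geemen lines are the points of $\cH'$ where two of the $L_i$ coincide. They need no separate treatment.

\section{The stable limits at infinity}

A change of generators multiplies each $a_i$ by a unit, so $a_i=0$ defines a subscheme $\Lambda_i$ of $\cT/\hG$. By \eqref{param}, the fiber at $w=\infty$ is $\Lambda_0+\dots+\Lambda_4$.

By Lemma \ref{four}, $\Lambda_0$ lies in $U/\hG$. By \eqref{hyper}, it is given there by $a_0=u^2-u+1=0$, with $L_0$ arbitrary. It is therefore the reduced disjoint union of two copies $\Lambda_0^+$, $\Lambda_0^-$ of $\PP(V)$, one for each root $u$.

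The transposition $(34)$ sends $u$ to $1/u$ and exchanges these two curves. Hence the permutations of $1,2,3,4$ act on the pair through their sign. We may thus define $\Lambda_i^\pm$ as the image of $\Lambda_0^\pm$ under any even permutation taking $0$ to $i$. Even permutations preserve the superscripts and odd ones reverse them.

\begin{proposition}\label{mirrorlimit}
For $i\neq j$, the curve $\Lambda_i^\pm$ meets $\Lambda_j^\pm$ transversely at one point, and does not meet $\Lambda_j^\mp$. No point lies on three of the $\Lambda_i$.
\end{proposition}

\begin{proof}
By symmetry take $i=0$, $j=1$. On $\Lambda_0^\pm$ the forms $m_1,\dots,m_4$ are fixed, and \eqref{main} shows that $a_1,\dots,a_4$ are linear functions of $m_0$.

Consider $2a_1d_1=g_1$ as an identity in $m_0$. The quadratic form $g_1$ has two distinct zeros in $\PP(V)$, namely those $L_0$ for which the cross ratio of $L_0,L_2,L_3,L_4$ is a root of $u^2-u+1$. The linear form $d_1$ vanishes at $L_0=L_1$. So $a_1$ has exactly one zero, which is simple and has $L_0\neq L_1$.

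This point does not lie on $\Lambda_1^\mp$, which is the image of $\Lambda_0^\pm$ under $(01)$. Otherwise $(L_0,L_2,L_3,L_4)$ and $(L_1,L_2,L_3,L_4)$ would have the same cross ratio, forcing $L_0=L_1$. Hence it lies on $\Lambda_1^\pm$.

Finally, suppose that $a_0=a_1=a_2=0$. Then $a_3m_3^5+a_4m_4^5=5\prod m_i$ is divisible by the non-proportional forms $m_3$ and $m_4$. This forces $a_3=a_4=0$, which is absurd.
\end{proof}

Let $\cC_i^\pm\subset\cT$ be the part of the subscheme $r_i=0$ lying over $\Lambda_i^\pm$.

\begin{proposition}\label{limit}
The scheme $\cT$ is a smooth surface. Its fiber at $t=\infty$ is the reduced normal crossing divisor formed by the ten curves $\cC_i^\pm$. These are isomorphic, smooth, connected and of genus $76$. Two of them meet at $25$ points if they have the same sign, and are disjoint otherwise.
\end{proposition}

\begin{proof}
By Proposition \ref{mirrorlimit}, the $a_i$ that vanish at a given point of $N$ are part of a system of local coordinates. Hence the cover $R$ is smooth, and the corresponding $r_i$ are part of a system of local coordinates on it. With \eqref{param}, this proves the first two statements and the smoothness of the $\cC_i^\pm$. These curves are permuted transitively by $S_5$.

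On $\Lambda_0^\pm$, the linear map $m_0\mapsto(a_1,\dots,a_4)$ is injective by \eqref{main}. Its image is defined by two linear equations. So $(r_1:\dots:r_4)$ identifies $\cC_0^\pm$ with a complete intersection of two quintic surfaces in $\PP^3$. Such a curve is connected, of degree $25$ and genus $1+\frac12\cdot25\cdot6=76$. Its intersection with $\cC_j^\pm$ is the transverse hyperplane section $r_j=0$. Curves of opposite signs have disjoint images in $\cT/\hG$.
\end{proof}

\section{The surface component $\cS$ and its compactification}

Let $\cS$ be the closure of $\cH'$ in $\cH$, and let $\tS$ be its closure in $\tG\times\PP^1$.

\begin{lemma}\label{closure}
The open subset $t\neq0$ of $\tS$ is the graph of $t:\cT\to\PP^1\setminus\{0\}$.
\end{lemma}

\begin{proof}
Form $d_i$ and $g_i$ from the tuple $\ell$. By Lemma \ref{key}, the equations $2d_i=tg_i$ hold on $\cH'$. Made homogeneous in $t$, they hold on $\tS$. At a point of $\tS$ with $\sum\ell_i^5=0$, Lemma \ref{fermat} gives an index with $d_i=0$ and $g_i\neq0$, so $t=0$.

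Thus the subset $t\neq0$ lies over the open set $\sum\ell_i^5\neq0$, in which $\cT$ is closed. By Proposition \ref{limit}, $\cH'$ is dense in $\cT$. The lemma follows.
\end{proof}

\begin{theorem}\label{surface}
The scheme $\cH$ is the reduced union of $\cS$ and the $375$ sections $Z_i$. The surfaces $\cS$, $\tS$, $\cS/\hG$ and $\tS/\hG$ are smooth and irreducible, and the last two are rational. As a divisor on $\cS$, the fiber $\cS_0$ equals $2\Gamma$.
\end{theorem}

\begin{proof}
The scheme $\cH'$ is a smooth surface by Proposition \ref{limit}. In the coordinates of Proposition \ref{local} it is the locus $k=0$, $xy\neq0$, so $\cS$ is the smooth surface $k=0$. Since $(kx,ky)=(k)\cap(x,y)$, we obtain the statement on $\cH$. Formula \eqref{double} gives $\cS_0=2\Gamma$.

Near a point \eqref{normal}, the map $\tG\to G(2,5)$ is the blow-up of the ideal $(x,y)$. Over $\CC$, therefore, $\tS$ is the blow-up of $\cS$ at the $375$ nodes of $\Gamma$. It is smooth there, and also along $t=\infty$ by Lemma \ref{closure} and Proposition \ref{limit}.

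By Proposition \ref{chart}, the quotients are irreducible and rational, and smooth where $t\neq0$. Consider a point of $\Gamma$ of the form \eqref{normal}. An element $(\nu_0:\dots:\nu_4)$ of $\hG$ fixes it exactly when $\nu_1=\nu_2$, $\nu_3=\nu_4$ and, if $\ell_0\neq0$, also $\nu_0=\nu_1$. Such an element acts by
\[(x,y)\mapsto(\nu_0\nu_1^{-1}x,\ \nu_0\nu_3^{-1}y).\]
So the stabilizer acts as $1\times\mu_5$ if $\ell_0\neq0$, and as $\mu_5\times\mu_5$ at a node. In the latter case it also acts as $\mu_5\times\mu_5$ in the charts $(x,y/x)$ and $(x/y,y)$ of the blow-up. In each case the quotient is smooth.

Finally, $\hG$ permutes the connected components of $\cS$ transitively, because $\cS/\hG$ is irreducible. It preserves the one that contains the connected curve $\Gamma$. So $\cS$ is connected, and $\cS$ and $\tS$ are irreducible.
\end{proof}

Since $\cS$ is closed in $G(2,5)\times\CC$, it is proper over $\CC$. This proves A(1), B(1) and the first statement of A(4).

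By Lemma \ref{closure}, Section 4 describes the fibers at infinity of $\tS$ and $\tS/\hG$. Both fibers are reduced and nodal, and every rational component carries four nodes. They are therefore the stable limits. Each has two connected components, which are exchanged by the odd permutations. This proves A(5) and B(3).

\section{Properties of the fibers $\cS_t$ and $(\cS/\hG)_w$}

Let $\tS\stackrel{\pi_2}{\longrightarrow}\bar C_2\to\PP^1$ be the Stein factorization. The curve $\bar C_2$ is smooth and irreducible, and $\hG$ and $S_5$ act on it. Blowing up points does not change the Stein factorization, so the part of $\bar C_2$ over $\CC$ is $C_2$. We also write $\pi_2$ for the map $\cS\to C_2$.

\begin{proposition}\label{two}
The cover $\bar C_2\to\PP^1$ has degree $2$, and odd permutations act as its involution. The general fiber of $\pi_2$ is a smooth connected curve of degree $250$ and genus $626$.
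\end{proposition}

\begin{proof}
Let $e$ be the degree. Since $\Gamma$ is connected, there is a single point $o$ of $C_2$ over $t=0$. Hence $2\Gamma=\cS_0=e\cdot\pi_2^*(o)$ on $\cS$, and $e\leq2$. There are two points over $t=\infty$, and odd permutations exchange them. This proves the first statement, and shows that $\pi_2^*(o)=\Gamma$.

By flatness, all fibers of $\cS\to C_2$ have the Hilbert polynomial of $\Gamma$. This curve consists of $50$ plane quintics meeting at $375$ nodes, so the polynomial is
\[50(5n-5)-375=250n-625.\]
The general fiber is smooth by generic smoothness.
\end{proof}

The general $\cS_t$ thus consists of two such curves, exchanged by a transposition. By flatness every $\cS_t$ has Hilbert polynomial $500n-1250$. This proves A(3). The next proposition proves A(2) and B(2).

\begin{proposition}\label{branch}
The Stein factorization of $\tS/\hG\to\PP^1$ is $\tS/\hG\to\bar C_2/\hG\to\PP^1$. The first map has smooth general fiber of genus $6$. The second is a double cover branched at $w=0$ and $w=2^7/3$. The function field of $\bar C_2$ is
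\[\CC\Big(t,\sqrt{t(t^5-2^7/3)}\Big).\]
\end{proposition}

\begin{proof}
The fibers of the first map are images of fibers of $\pi_2$, so they are connected. The fibers of the second map have at most two points, by Proposition \ref{two}. There is one point over $w=0$, and there are two over $w=\infty$. So we have the Stein factorization, and the second map is a double cover, branched at $0$ and not at $\infty$. Odd permutations again act as its involution.

One fiber of the first map is the reduced curve $\bigcup_i\Lambda_i^+$. It has five rational components and ten nodes, so its arithmetic genus is $10-5+1=6$. By flatness and generic smoothness, the general fiber is smooth of genus $6$.

The curve $\bar C_2/\hG$ is dominated by a rational surface, so it is rational. By the Hurwitz formula the double cover has exactly two branch points. To find the second, consider the identity
\[-6\beta^5+\sum_{\zeta^4=1}\frac1{4\zeta}(\alpha+\zeta\beta)^5=5\beta(\alpha^4-\beta^4)=5\beta\prod_{\zeta^4=1}(\alpha+\zeta\beta).\]
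It is a solution of \eqref{main}, and defines a point of $\cT/\hG$ with
\[w^{-1}=-6\prod_{\zeta^4=1}\frac1{4\zeta}=\frac3{2^7}.\]
The substitution $\beta\mapsto\sqrt{-1}\,\beta$ fixes the first summand on the left and permutes the other four cyclically, up to the common factor $\sqrt{-1}$. So this point of $\cT/\hG$ is fixed by a $4$-cycle, which is odd. Its image in $\bar C_2/\hG$ is then fixed by the involution, and $w=2^7/3$ is the second branch point.

It follows that $\sqrt{w(w-2^7/3)}=t^2\sqrt{t(t^5-2^7/3)}$ is a rational function on $\bar C_2$. It generates the function field over $\CC(t)$, since that extension has degree $2$.
\end{proof}

\begin{remark}\label{hyp}
The general curve of genus $6$ above is not hyperelliptic. The simple group $A_5$ acts trivially on $\bar C_2/\hG$ and nontrivially on $\tS/\hG$, so it acts faithfully on the general fiber. If this fiber were hyperelliptic, $A_5$ would act faithfully on $\PP^1$ and preserve the $14$ branch points. But the orbits of the icosahedral group on $\PP^1$ have $12$, $20$, $30$ or $60$ points.
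\end{remark}

\section{The morphism to the Fermat surface}

Evaluating $\ell$ at the zero of $L_0$ defines a morphism from $\tG$ to the hyperplane $z_0=0$. A line not contained in this hyperplane is sent to its point of intersection with it. So $\cH'$, and hence $\tS$, is mapped into the Fermat surface
\[Y=\{z_0=z_1^5+z_2^5+z_3^5+z_4^5=0\}.\]
The following completes the proof of A(4), and with it that of both theorems.

\begin{proposition}
The morphism $\varphi:\tS\to Y$ is surjective of degree $30$.
\end{proposition}

\begin{proof}
Let $z\in Y$ be a general point, and put $b_j=z_j^5$ for $j=1,\dots,4$. Then $\sum b_j=0$, no nonempty proper subsum vanishes, and $z\notin\varphi(\tS_0)$. In particular $\varphi^{-1}(z)\subset\cT$. We show that this scheme has length $30$.

A point of $\tG$ over $z$ can be written as
\[L_0=\CC\beta,\qquad \ell_0=r\beta,\qquad \ell_j=z_j(\alpha+v_j\beta),\qquad v_1+\dots+v_4=0,\]
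uniquely up to scaling $\beta$. So the fiber of $\tG$ over $z$ is a $\PP^3$ with coordinates $(r:v)$. Let $s_k$ be the elementary symmetric functions of the $v_j$, and put $\si_k=\sum b_jv_j^k$. Thus $s_1=\si_0=0$.

The condition defining $\cT$ is $\sum\ell_i^5=5c\,\beta\prod(\alpha+v_j\beta)$ with $c\neq0$. Comparing coefficients gives $c=\si_1$, the equation $\si_4=\si_1s_3$, and
\begin{equation}\label{ci}
\si_2=0,\qquad 2\si_3=\si_1s_2,\qquad r^5+\si_5=5\si_1s_4.
\end{equation}
Each $v_j$ is a root of $v^4-s_1v^3+s_2v^2-s_3v+s_4$, so $\si_4+s_2\si_2-s_3\si_1=0$ identically. The equation $\si_4=\si_1s_3$ is therefore redundant, and $\varphi^{-1}(z)$ is the part of the scheme \eqref{ci} where $\si_1\neq0$.

A solution of \eqref{ci} with $\si_1=0$ would have $\si_0=\si_1=\si_2=\si_3=0$. By Vandermonde, the $b_j$ would then add up to zero over each class of equal $v_j$. By the choice of $z$ all the $v_j$ would be equal, giving $v=0$ and $r=0$. So the scheme \eqref{ci} misses the plane $\si_1=0$. It is therefore finite and equal to $\varphi^{-1}(z)$. By B\'ezout's theorem its length is $2\cdot3\cdot5=30$.
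\end{proof}

\end{document}
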